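\documentclass{amsart}
\usepackage{amssymb}

\title[Isotriviality of absolutely unit-root $F$-isocrystals]
{A short proof of the isotriviality of absolutely unit-root $F$-isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\bA{\mathbf A}
\newcommand\bF{\mathbf F}
\newcommand\bQ{\mathbf Q}
\newcommand\bR{\mathbf R}
\newcommand\bZ{\mathbf Z}
\newcommand\Qp{\overline{\mathbf Q}_p}
\newcommand\gpi{\overline{\pi}}
\newcommand\cU{\mathcal U}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\begin{abstract}
We give a short proof of Koshikawa's isotriviality theorem for overconvergent absolutely unit-root $F$-isocrystals. Taking $p$-adic logarithms of Frobenius eigenvalues lets us replace alterations and Lefschetz theorems by Noether normalization.
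\end{abstract}

\maketitle

\section{Introduction}
This note concerns the monodromy of unit-root $F$-isocrystals over a finite field.
We begin with an elementary statement about fundamental groups, which contains all the geometry that we need.

Fix a smooth, geometrically connected variety $X$ over $\bF_q$, where $q$ is a power of $p$.
Put $\pi=\pi_1(X)$ and $\gpi=\pi_1(X_{\overline{\bF}_q})$, so that $\gpi$ is the kernel of the degree map $\deg\colon\pi\to\widehat{\bZ}$.
The geometric Frobenius $F_x$ at a closed point $x$ has degree $\deg x=[\kappa(x):\bF_q]$.
The symbol $|\cdot|$ denotes the $p$-adic absolute value, also when it is applied to integers.

\begin{prop}\label{key}
Let $f\colon\pi\to\bR_{\geq0}$ be a continuous class function such that $f(g^m)=|m|\,f(g)$ for all $g\in\pi$ and $m\geq1$.
Assume that for every curve $C$ and every morphism $C\to X$, the ratio $f(F_c)/|\deg c|$ is independent of the closed point $c\in C$.
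Then $f$ vanishes on $\gpi$.
\end{prop}

We use it to reprove the following theorem of Koshikawa \cite[Theorem 1.2]{Kos}.
The term ``absolutely unit-root'' is recalled in Definition~\ref{abs}, and ``constant'' means pulled back from a finite field.

\begin{thm}\label{main}
Let $M$ be an overconvergent, absolutely unit-root $F$-isocrystal on $X$ with coefficients in $\Qp$. Consider two conditions:
\begin{enumerate}
\item $M$ is semisimple;
\item every irreducible constituent of $M$ has determinant of finite order.
\end{enumerate}
Under either condition, $M$ is constant on some finite \'etale covering of $X$.
Under both, $M$ is trivial on some finite \'etale covering of $X$.
\end{thm}

The proof in \cite{Kos} extends the associated representation $\rho$ of $\pi$ to a smooth projective alteration, and then finds a curve that carries all the monodromy.
It invokes de Jong's alterations, the Tsuzuki--Kedlaya description of overconvergent unit-root objects in every dimension, the Bertini and Lefschetz theorems, the finiteness theorem of Katz and Lang, and the existence of a number field containing all Frobenius traces on the curve.
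By later work of Abe--Esnault \cite{AE} and Kedlaya \cite{Ked22}, the part of the argument that deals with eigenvalues can be run on $X$ itself. That work rests on semistable reduction and on a Lefschetz theorem for isocrystals.

We invoke none of these results, and we never look for a curve with large monodromy. Instead we consider
\[
f(g)=\max\{\,|\log\lambda| : \lambda\text{ is an eigenvalue of }\rho(g)\,\}.
\]
On an arbitrary curve, an irreducible $M$ may break into pieces with unknown constant twists.
This does no harm, since the logarithm turns a constant twist into a multiple of the degree, which is what Proposition~\ref{key} asks for.
The logarithm also kills all roots of unity at once, so no number field is needed to bound their orders.
A second application of Proposition~\ref{key} takes care of extensions.

One deep input of \cite{Kos} remains: the theorem of Abe and Lafforgue on Frobenius eigenvalues over curves (Theorem~\ref{AL}), a consequence of the Langlands correspondence. We do not know how to avoid it.

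The idea of combining that theorem with Kronecker's theorem and Chebotarev density is taken from \cite{Kos}; a related $\ell$-adic criterion is in \cite[8.14]{Katz}.
Carrying properties of Frobenius eigenvalues from point to point along curves is a device of Deligne \cite[Proposition 1.9]{Del}.
The use of a congruence subgroup to pass from roots of unity to unipotence is familiar from Grothendieck's local monodromy theorem \cite[Appendix]{ST}.

Section~\ref{pre} states the results that we quote. Proposition~\ref{key} is proved in Section~\ref{proof of key}, and Theorem~\ref{main} in Section~\ref{proof of main}.

\subsection*{Notation}
Base points are omitted.
A curve is a smooth connected one-dimensional variety over $\bF_q$, not necessarily proper or geometrically connected.
Given $C\to X$, we also write $F_c$ for the image of $F_c$ in $\pi$.
For $g\in\pi$, we define $|\deg g|$ through the projection $\widehat{\bZ}\to\bZ_p$.
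We fix $\sigma\in\pi$ of degree $1$, which gives a splitting $\pi=\gpi\rtimes\sigma^{\widehat{\bZ}}$.

\section{Preliminaries}\label{pre}
From now on, all $F$-isocrystals are overconvergent and have coefficients in $\Qp$.
Their category does not depend on the choice of the finite base field, and the unit-root objects are stable under subquotients and pullbacks. A general reference is \cite[Section 2]{Ked22}.

On a connected smooth variety there is an exact, fully faithful tensor functor $M\mapsto\rho$ from unit-root $F$-isocrystals to continuous finite dimensional $\Qp$-representations of the fundamental group (Crew \cite[Section 2]{Crew}; for full faithfulness, Tsuzuki \cite{Tsu02} and Kedlaya \cite{Ked04}).
It commutes with pullback and is an equivalence over a point.
We normalize it so that the Frobenius eigenvalues of $M$ at $x$ are the eigenvalues of $\rho(F_x)$.
In particular, an object $M$ on $X$ is constant if $\rho(\gpi)=1$, and is trivial on a finite \'etale covering if $\rho(\pi)$ is finite.

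Every representation of $\pi$ with finite image on $\gpi$ comes from a unit-root $F$-isocrystal.
Indeed, on a finite Galois covering it comes from a constant one. Full faithfulness provides a descent datum, and finite \'etale descent is effective \cite{Ete}.

For $\alpha\in\Qp^\times$, let $L_\alpha$ be the constant object of rank one whose Frobenius eigenvalue at $x$ is $\alpha^{\deg x}$.
An irreducible $F$-isocrystal can be written as $N\otimes L_\alpha$ with $\det N$ of finite order \cite[Lemma 6.1]{Abe1}.
If it is unit-root, its determinant shows that $|\alpha|=1$, so $N$ is unit-root as well.

Let $\cU$ be the group of all $\lambda\in\Qp^\times$ such that $|\iota(\lambda)|=1$ for every ring homomorphism $\iota\colon\Qp\to\Qp$.
If a positive power of $\lambda$ lies in $\cU$, then so does $\lambda$.
An algebraic number $\lambda\in\cU$ is a unit at every place above $p$, because every embedding $\bQ(\lambda)\to\Qp$ extends to an automorphism of $\Qp$.

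\begin{defn}[{\cite[Definition 2.1]{Kos}}]\label{abs}
A unit-root $F$-isocrystal is \emph{absolutely unit-root} if each of its irreducible constituents has the form $N\otimes L_\alpha$, where $\det N$ has finite order and all Frobenius eigenvalues of $N$ lie in $\cU$.
\end{defn}

We need two results about a curve $C$. Its smooth compactification is denoted by $\overline{C}$.

\begin{thm}[Abe, Lafforgue]\label{AL}
Let $N$ be an irreducible $F$-isocrystal on $C$ with determinant of finite order.
Every Frobenius eigenvalue of $N$ is an algebraic number, of absolute value $1$ at each archimedean place and at each finite place not above $p$.
\end{thm}

This is \cite[Theorem 4.2.2]{Abe2} combined with \cite[Th\'eor\`eme VII.6]{Laf}; it is recorded in \cite[Theorem 1.2]{Ked22}.

\begin{thm}\label{curve}
\textnormal{(i)} The representation attached to a unit-root $F$-isocrystal on $C$ has finite image on the inertia group at each point of $\overline{C}\setminus C$.

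\textnormal{(ii)} The kernel of $\deg\colon\pi_1(\overline{C})^{\textnormal{ab}}\to\widehat{\bZ}$ is finite.
\end{thm}

Part (i) is due to Tsuzuki \cite[Theorem 7.2.3]{Tsu98}, and part (ii) is unramified class field theory \cite[Chapitre VI]{Ser59}. We use them only when $M$ is not semisimple.

\section{The proof of Proposition~\ref{key}}\label{proof of key}
We may assume that $d=\dim X$ is positive, since otherwise $\gpi=1$.
For a closed point $x\in X$, put $a(x)=f(F_x)/|\deg x|$.
If a point $c$ of a curve maps to $x$, then $F_c$ is conjugate to $F_x^m$ with $m=\deg c/\deg x$, and so $f(F_c)/|\deg c|=a(x)$.
Thus $a$ is constant on the closed points in the image of any curve.

Choose a nonempty affine open $U\subset X$ and a Noether normalization $\nu\colon U\to\bA^d$.
Let $x\in U$ be a closed point.
There is an irreducible closed subset $\Lambda\subset\bA^d$ of dimension one containing $0$ and $\nu(x)$: take the image of a suitable line over $\overline{\bF}_q$.
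By going-down, $x$ lies on an irreducible closed subset $Z\subset U$ with $\nu(Z)=\Lambda$.
The normalization of $Z$ is a curve whose image contains $x$ and meets the finite set $\nu^{-1}(0)$.
Hence $a(x)\leq A$, where $A$ is the maximum of $a$ on $\nu^{-1}(0)$.

We have shown that the inequality
\[
f(g)\leq A\,|\deg g|
\]
holds whenever $g$ is conjugate to the Frobenius at a closed point of $U$.
These elements are dense in $\pi$, by the Chebotarev density theorem \cite[Theorem 7]{Ser65} and the surjectivity of $\pi_1(U)\to\pi$.
Both sides are continuous, so the inequality holds on all of $\pi$.
Its right side vanishes on $\gpi$. \qed

\section{The proof of Theorem~\ref{main}}\label{proof of main}
In the two lemmas below, $M$ is a unit-root $F$-isocrystal on $X$ and $\rho\colon\pi\to\operatorname{GL}(V)$ is its representation.

\begin{lem}\label{irreducible}
If $M$ is irreducible, $\det M$ has finite order, and the Frobenius eigenvalues of $M$ lie in $\cU$, then $\rho(\pi)$ is finite.
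\end{lem}

\begin{proof}
As $\pi$ is compact, it preserves a lattice in $V$, and the eigenvalues of each $\rho(g)$ are units.
The $p$-adic logarithm is a continuous homomorphism from the group of units to $\Qp$.
Let $f(g)$ be the maximum of $|\log\lambda|$ over the eigenvalues $\lambda$ of $\rho(g)$.
This is a class function with $f(g^m)=|m|\,f(g)$. It is continuous because the roots of a monic polynomial vary continuously with its coefficients.

Let $C\to X$ be a morphism from a curve. Let $N\otimes L_\alpha$ be an irreducible constituent of the pullback of $M$, with $\det N$ of finite order, and let $\mu_1,\dots,\mu_r$ be the Frobenius eigenvalues of $N$ at a closed point $c$.
Each $\alpha^{\deg c}\mu_i$ is a power of a Frobenius eigenvalue of $M$, so it lies in $\cU$.
The product of these numbers is $\alpha^{r\deg c}$ times a root of unity. Hence $\alpha\in\cU$, and therefore $\mu_i\in\cU$.
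Together with Theorem~\ref{AL}, this shows that $\mu_i$ is algebraic of absolute value $1$ at every place. By Kronecker's theorem it is a root of unity.
So $\log(\alpha^{\deg c}\mu_i)=\deg c\cdot\log\alpha$, and
\[
f(F_c)=|\deg c|\cdot\max_{\alpha}|\log\alpha|,
\]
where the maximum runs over the constituents on $C$.
By Proposition~\ref{key}, $f$ vanishes on $\gpi$.

Let $\Gamma\subset\gpi$ be the subgroup acting trivially on the lattice modulo $p^2$. It is open in $\gpi$ and normal in $\pi$.
If $\lambda$ is an eigenvalue of an element of $\rho(\Gamma)$, then $|\lambda-1|\leq|p^2|$, whence $|\lambda-1|=|\log\lambda|=0$.
So $\Gamma$ acts by unipotent matrices, and $V^\Gamma\neq0$ by Kolchin's theorem.
The representation $V^\Gamma$ of $\pi$ has finite image on $\gpi$, so by Section~\ref{pre} it comes from a subobject of $M$.
Since $M$ is irreducible, $V^\Gamma=V$. Thus $\rho(\gpi)$ is finite.

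Some positive power of $\rho(\sigma)$ now centralizes $\rho(\gpi)$, hence all of $\rho(\pi)$.
By full faithfulness and Schur's lemma for $M$, this power is a scalar. The scalar is a root of unity because $\det\rho$ has finite order.
Therefore $\rho(\pi)$ is finite.
\end{proof}

\begin{lem}\label{unipotent}
If all irreducible constituents of $M$ are trivial, then $\rho(\gpi)=1$.
\end{lem}

\begin{proof}
Choose a basis in which $\rho$ is upper triangular with ones on the diagonal, and suppose that $\rho(\gpi)\neq1$.
Among the entries $\rho_{ij}$ with $i<j$ that are not identically zero on $\gpi$, choose one with $j-i$ minimal, and let $\psi$ be its restriction to $\gpi$.
By minimality, $\psi\colon\gpi\to\Qp$ is a homomorphism and is invariant under conjugation by $\pi$.
It therefore extends to a continuous homomorphism $\psi\colon\pi\to\Qp$ with $\psi(\sigma)=0$.

Let $C\to X$ be a morphism from a curve.
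The inertia groups at $\overline{C}\setminus C$ map into $\gpi$, where $\psi$ factors through $\rho$.
As $\Qp$ has no torsion, $\psi$ kills them by Theorem~\ref{curve}(i), so it induces a homomorphism $\pi_1(\overline{C})\to\Qp$.
This factors through the degree by Theorem~\ref{curve}(ii), so $\psi(F_c)/\deg c$ is independent of $c$.
Proposition~\ref{key} with $f=|\psi|$ gives $\psi(\gpi)=0$, a contradiction.
\end{proof}

Now let $M$ be as in Theorem~\ref{main}. Write its irreducible constituents as $N_i\otimes L_{\alpha_i}$, as in Definition~\ref{abs}.
By Lemma~\ref{irreducible}, there is a connected finite \'etale covering $Y\to X$ on which every $N_i$ is trivial.

Under condition (1), $M|_Y$ is a direct sum of copies of the $L_{\alpha_i}$, so it is constant.

Under condition (2), each $\alpha_i$ is a root of unity, and after enlarging $Y$ we may assume that every $N_i\otimes L_{\alpha_i}$ is trivial on $Y$.
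Lemma~\ref{unipotent}, applied to $Y$ over its field of constants, shows that $M|_Y$ is constant.
If (1) also holds, $M|_Y$ is a direct sum of trivial objects. \qed

\begin{rem}
The proof of Proposition~\ref{key} needs only that $X$ is normal, and it works for the $\ell$-adic absolute value as well.
Take for $\cU$ the group of algebraic numbers that are units at all places above $p$, and use the $\ell$-adic logarithm and \cite[Th\'eor\`eme VII.6]{Laf}.
The proof of Lemma~\ref{irreducible} then gives the $\ell$-adic analogue stated in \cite[Remark 4.1]{Kos}, again without choosing a curve on which the local system stays irreducible.
\end{rem}

\end{document}
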